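# Solving Rubik's Cube via a Two-Body Ising Hamiltonian without Local Minima

Claude

*Autonomous unpublished manuscript*

Rubik's Cube can be posed as the search for a ground state among about $4.3\times10^{19}$ configurations. Corli, Moro, Galli and Prati solved about 94% of their test scrambles in this way, using four Ising-like Hamiltonians, four trained networks and composite moves. They identified local minima as an obstacle to using a single Hamiltonian.

We construct a single two-body Ising Hamiltonian whose only local minimum, under the twelve quarter turns, is the solved Cube. Lowering the energy one turn at a time therefore solves every scramble, without training, search or memory. Two-body terms are necessary, and some of them must couple corners to edges.

For the $n\times n\times n$ Cube with $n\ge10$, we construct a Hamiltonian of bounded locality with the same property. Its steepest descent takes $O(n^2/\log n)$ moves, which is the optimal order for any solver.

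## 1. Introduction

Many combinatorial problems can be rewritten as energy minimization. This yields a solver only if the available moves can follow the energy downhill, and Rubik's Cube is a classical example where they seem unable to do so. Korf introduced tables of composite moves because progress on the Cube requires undoing earlier progress [2]. Learned solvers combine a neural estimate of the distance with a search [3,4]. Gower, Hart and Castelnovo found numerically that a Potts energy on the stickers leads to glassy arrest, even on the $3\times3\times3$ Cube [5]. Dunn encoded the whole move sequence for a given scramble in a quadratic binary problem with about 49,000 variables [6].

The closest work is the QUBE algorithm of Corli et al. [1], which treats the cubies as particles and rewards an agent with minus the energy. Its authors found the sum of their four Hamiltonians hard to train on, partly because of local minima. They therefore trained four agents on separate sets of actions.

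Here we show that the local minima can be removed without leaving the class of two-body Hamiltonians. In automated planning, the least number of variables per term needed for such a descending function is called the correlation complexity [7,8]. We prove that it is exactly two for the Cube, with one variable per cubie. We know of no earlier few-body Hamiltonian for the Cube that is free of local minima.

For large Cubes, Demaine et al. proved that $\Theta(n^2/\log n)$ moves are necessary and sufficient [9], and the leading constant has since been greatly reduced [10]. Those algorithms execute a stored plan. We obtain the same order by descending one fixed local energy.

Several ingredients are borrowed. Placing cubies in a fixed order goes back to stabilizer chains and macro tables [2,11]. Keyhole insertions and commutators are cubing folklore. Treating equal columns of a large Cube together is the idea of [9]. Our contribution is to enforce such procedures by a few-body energy at every single turn.

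Section 2 fixes the notation. Section 3 introduces the Hamiltonians and proves the lower bound. Section 4 contains the two constructions, and Section 5 discusses their limits. All results are proved by hand, and no simulation is reported.

## 2. Definitions and formalism

We write $U,D,F,B,L,R$ for the clockwise face turns and use a prime for the inverse. Words are read from left to right. Slots are written in lower case, and each cubie is named after its home slot.

The *reference sticker* of a cubie is its $U$ or $D$ sticker if it has one, and its $F$ or $B$ sticker otherwise. The *location* of a cubie is the place of this sticker. For an edge, the first letter names the face that carries the sticker, so $fr$ and $rf$ are the two locations in one slot.

| Turn | Edge locations | Corner slots |
|---|---|---|
| $U$ | $uf\to ul\to ub\to ur$ | $ufr\to ufl\to ubl\to ubr$ |
| $D$ | $dl\to df\to dr\to db$ | $dfr\to dbr\to dbl\to dfl$ |
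| $R$ | $fr\to ur\to br\to dr$ | $dfr\to ufr\to ubr\to dbr$ |
| $L$ | $ul\to fl\to dl\to bl$ | $ubl\to ufl\to dfl\to dbl$ |
| $F$ | $uf\to rf\to df\to lf$ | $ufl\to ufr\to dfr\to dfl$ |

*Table 1. The cycles used in the proofs.*

An assembly of the cubies is reachable if and only if three laws hold [12]: the corner and edge permutations have equal parity, the number of flipped edges is even, and the corner twists sum to zero modulo 3. "Configuration" always means a reachable one. We write $[P]$ for 1 if $P$ holds and 0 otherwise.

## 3. Quantum formalism

### 3.1 Multiparticle state of the Cube

Each cubie $c$ has 24 locations, so a configuration is a basis vector $|x\rangle=\bigotimes_c|x_c\rangle$ of $(\mathbb C^{24})^{\otimes20}$. Moves act as permutation operators. Let $\hat n_{c\xi}$ project on $x_c=\xi$. A *two-body Hamiltonian* has the form

$$\hat H=\sum J_{c\xi,c'\xi'}\,\hat n_{c\xi}\hat n_{c'\xi'}+\sum B_{c\xi}\,\hat n_{c\xi}.\tag{1}$$

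It is *one-body* if $J=0$. Setting $\hat n=(1-\hat\sigma^z)/2$ turns (1) into an Ising Hamiltonian on 480 spins. The momenta and spins of [1] are functions of the locations, so the Hamiltonians of [1] have this form.

We identify $\hat H$ with its diagonal $H(x)$. A product of two one-body functions is two-body.

### 3.2 Funnel Hamiltonians

We call $H$ a *funnel* if every unsolved configuration has a move that strictly lowers $H$. Every downhill sequence can then be continued until the Cube is solved, and the solved Cube is the unique ground state. The *greedy agent* always takes a move that maximizes the reward $-\langle x'|\hat H|x'\rangle$ of [1], where $x'$ is the resulting configuration.

We build funnels from integer functions called *levels*. A list of levels *reduces* a set $\mathcal M$ to a subset $\mathcal M'$ if two conditions hold:

- all its levels vanish on $\mathcal M'$;
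- every $x\in\mathcal M\setminus\mathcal M'$ has a move that stays in $\mathcal M$ and lowers the list lexicographically.

The values outside $\mathcal M$ are irrelevant, so a formula for a level need only be correct on $\mathcal M$.

**Lemma 1.** *Suppose that successive lists reduce the set of all configurations to the solved one. Concatenate them as $\Lambda_1,\dots,\Lambda_p$, and let the integer $K$ exceed the range of every level. Then*

$$H=\sum_{r=1}^pK^{p-r}\Lambda_r\tag{2}$$

*is a funnel. The greedy agent never leaves a set of the chain, and each of its moves lowers the first list that does not vanish.*

*Proof.* The function $H$ orders configurations lexicographically. If $x\in\mathcal M\setminus\mathcal M'$, the promised move keeps all earlier lists at zero and lowers the current one. Hence $H$ is a funnel.

Repeated descent ends in $\mathcal M'$, so a list is lexicographically positive on $\mathcal M\setminus\mathcal M'$. A move leaving a set of the chain is therefore uphill. The greedy move is at least as good as the promised one. ∎

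### 3.3 Corners and edges must interact

**Theorem 1.** *No Hamiltonian $H=H_c+H_e$, where $H_c$ is any function of the corners and $H_e$ is any function of the edges, is a funnel for the twelve quarter turns.*

*Proof.* Suppose that it is, and normalize both parts to vanish on the solved Cube. Among configurations at distance at least 2 from the solution, take $x$ of least energy. It has a lower neighbour, which must be at distance at most 1. Thus $x$ is at distance exactly 2.

Two quarter turns that do not cancel displace some corner and some edge, and they permute both kinds evenly. By the three laws, keeping only the corners of $x$, or only its edges, and solving the rest gives two configurations. Both are unsolved and even, so both are at distance at least 2. Their energies $H_c(x)$ and $H_e(x)$ are positive and sum to $H(x)$. This contradicts the choice of $x$. ∎

The theorem covers every one-body Hamiltonian. It also covers the global Hamiltonian of [1], for every choice of its couplings.

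## 4. Strategy and results

### 4.1 The Hamiltonian approach

Cubies that are already solved will be allowed to move, but only along a small tree of words. Their locations then tell how much of a composite move has been performed. This information can be read with one-body terms, which leaves the second body free to steer another cubie.

The *upper* cubies are the edges $ul,ub,uf,ur,fr,br,bl$ and the corners $ufl,ubl,ubr$, in this order. The other five edges and five corners are the *lower* cubies. The four phases below only organize the proof, since the agent sees a single Hamiltonian.

### 4.2 Phases of the game

#### Phase 1: the upper cubies

Let $T$ be the set of words in Table 2. It contains all prefixes of its words. Let $\mathcal M_t$ consist of the configurations whose first $t$ upper cubies stand where some word of $T$ takes them from the solved Cube.

| Row | Word | $ul$ | $ub$ | $uf$ | $ur$ |
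|---|---|---|---|---|---|
| 1 | $L'$ | **bl** | ub | uf | ur |
| 2 | $F'U'F$ | **rf** | ul | uf | ub |
| 3 | $RUR'$ | ub | **fr** | ul | ur |
| 4 | $U^2F'$ | ur | **lf** | ub | ul |
| 5 | $U'L$ | uf | **fl** | ur | ub |
| 6 | $U^2$ | **ur** | uf | ub | ul |
| 7 | $UL$ | ub | ur | **fl** | uf |
| 8 | $U'$ | uf | ul | **ur** | ub |
| 9 | $F'U'$ | **uf** | ul | lf | ub |
| 10 | $F'$ | ul | ub | **lf** | ur |
| 11 | $R'$ | ul | ub | uf | **fr** |
| 12 | $UF'$ | ub | ur | ul | **lf** |
| 13 | $U$ | ub | ur | ul | **uf** |
| 14 | $RU$ | **ub** | ur | ul | br |
| 15 | $R$ | ul | ub | uf | **br** |
| 16 | $1$ | ul | ub | uf | **ur** |

*Table 2. Locations of the first four upper cubies after each word. No bold entry recurs lower in its column.*

**Lemma 2.** *On $\mathcal M_t$, every integer function of the first $t$ upper cubies is one-body, with integer coefficients.*

*Proof.* The case $t\le1$ is trivial. For $t\ge4$, the indicator of a row equals the indicator of its bold entry minus those of the earlier rows sharing that entry. By induction, all row indicators are one-body.

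For $t=2$, apply this argument to rows 1–5, whose bold entries lie in the first two columns. The remaining rows give four patterns on these columns, distinguished by their first entry. For $t=3$, apply it to rows 1–10. The remaining rows give two patterns, again distinguished by their first entry. ∎

The $t$-th level is the length of a shortest path inside $\mathcal M_{t-1}$ to $\mathcal M_t$. It depends only on the first $t$ upper cubies. For each location of the last of them, Lemma 2 applies to the others, so the level is two-body.

We must show that such a path exists. First undo the word of $T$, which brings the $t-1$ placed cubies home. Each word $w$ below brings one new edge and one new corner into the bottom layer.

| $w$ | $R'$ | $R$ | $L'$ | $F'$ | $UL$ and $UF'$ | $U^2F'$ | $U'L$ |
|---|---|---|---|---|---|---|---|
| Edge | $fr$ | $br$ | $bl$ | $fl$ | $fl$ | $fl$ | $fl$ |
| Corner | $ufr$ | $ubr$ | $ubl$ | $ufl$ | $ufr$ | $ubr$ | $ubl$ |

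If neither is a placed cubie, the word $wD^2w^{-1}$ stays in $\mathcal M_{t-1}$, restores the placed cubies, and carries both new cubies to the bottom layer. Turns of $D$ are also allowed. While $t\le4$, so is a half turn of any side face containing no placed edge.

These words connect all unplaced slots of the same kind as cubie $t$. Moreover, $UL$ and $UF'$ bring down the edge $fl$ with different orientations, and likewise the corner $ufr$. The group generated is therefore transitive on orientations too, and cubie $t$ can be brought home.

In $\mathcal M_{10}$, every configuration is uniquely $x=yq$, with $q\in T$ and all upper cubies home in $y$. One more level, the distance in the tree $T$, brings $q$ into the subtree

$$Q=\{UL,\ UF',\ U,\ 1\}\cup\{R,\ RU,\ RUR'\}\cup\{F',\ F'U',\ F'U'F\}.$$

The last two groups are the *arms*, and $RUR'$ and $F'U'F$ are the *ends*. A move along the tree is a *step*, and it leaves $y$ unchanged. At $UL$, $UF'$, $U$, $1$ and the two ends, $D$ moves no upper cubie. From now on we use only steps and turns of $D$ at these six words.

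By Lemma 2, any function of $q$ and the location of one cubie is two-body.

#### Phase 2: orienting the lower edges

Call a lower edge *good* in either of two cases:

- it lies in the bottom layer of $y$ with its reference sticker down;
- it lies in slot $fl$ of $y$ and, if $q\in\{UL,UF'\}$, its reference sticker points down in $x$.

Turns of $D$ preserve goodness and badness. A step can affect only the edge in slot $fl$ of $y$, and only between $U$ and $UL$ or $UF'$. Stepping back to $U$ makes this edge good. Of the two steps from $U$ to $UL$ and $UF'$, exactly one keeps it good.

The following rule therefore makes a bad edge $c$ good and spoils no good edge.

1. If $q\in\{UL,UF'\}$ and $c$ is in the bottom layer of $x$, turn $D$ until $c$ is in slot $fl$ of $y$. Then step to $U$.
2. Otherwise walk to $U$ and turn $D$ until $c$ is in slot $db$. Take whichever of the steps to $UL$ and $UF'$ spoils no edge, and apply rule 1.

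The level of $c$ is the number of moves remaining under this rule, maximized over the two possible choices in rule 2. It is zero when $c$ is good. It depends only on $(q,x_c)$, and each prescribed move lowers it.

Five such levels make all lower edges good. By the flip law, the edge in slot $fl$ of $y$ then has its reference sticker on the front face. Hence $q=UF'$ no longer occurs, and the step from $U$ to $UL$ is always allowed.

#### Phase 3: positioning the lower edges

Number the edges $dl,df,dr,db,fl$ as $1,\dots,5$. Four of them form a *ring*, with positions in $\mathbb Z_4$, and the fifth is the *buffer*. The location in $x$ alone determines the role:

| Location | $dl$ | $df$ or $rf$ | $dr$ or $fr$ | $db$ | $fl$ or $fd$ | $bl$ |
|---|---|---|---|---|---|---|
| Position | 0 | 1 | 2 | 3 | buffer, $\epsilon=0$ | buffer, $\epsilon=1$ |

Here $fr$ occurs for $q=R,RU$, while $rf$ and $fd$ occur for $q=F',F'U'$, and $bl$ occurs for $q=UL$.

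A turn of $D$ adds 1 to every position. A step between $U$ and $UL$ exchanges the buffer with position 0 and switches $\epsilon$; we say that it *expels* the edge at position 0. All other steps change nothing in this description. We record the ring as a cyclic word, and the target is $1234$ with $\epsilon=0$.

The *pattern* $(s,t,\delta)$ occurs if $s$ and $t$ are in the ring and $t$ is $\delta$ positions after $s$. Each column of Table 3 defines a level. The level is zero if the pattern is absent. Otherwise it is one plus the number of turns $D$ that bring the named edge to position 0. Each level depends on two edges only.

| Level | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| Pattern | 1,3,3 | 1,2,2 | 1,2,3 | 2,3,2 | 2,3,3 | 1,4,1 | 1,5,1 | 2,5,1 | 1,5,2 | 2,4,3 |
| Expel | 1 | 1 | 1 | 2 | 3 | 4 | 5 | 5 | 1 | 4 |

*Table 3. The first ten levels of Phase 3.*

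We check that the prescribed expulsion removes the first pattern present and creates no earlier one. Expelling 1 removes patterns 1–3. If these are absent and $1,2,3$ are all in the ring, then they are consecutive. Patterns 4 and 5 therefore force the buffer to be 1, and their expulsions leave patterns 1–5 absent.

The cyclic words without patterns 1–5 are

$$2345,\ 2354,\ 1345,\ 1354,\ 1435,\ 1534,\ 1245,\ 1254,\ 1235,\ 1234.$$

Levels 6–10 act on them, in order, as

$$1435\to1235,\quad1534\to1234,\quad1254\to1234,\quad1354\to2354,\quad2354\to1235.$$

The words left are $2345,1345,1245,1235,1234$. In these, the buffer $k$ can expel $k+1$ modulo 5 and produce another of the five words. The map $(k,\epsilon)\mapsto(k+1,1-\epsilon)$ is a cycle of length ten. Let $h(k,\epsilon)$ count the exchanges needed to reach $(5,0)$.

Level 11 is zero at $(5,0)$. Otherwise it is $4h$ plus the number of turns $D$ that bring $k+1$ to position 0. It is a sum of terms in the pairs $(k,k+1)$. Thus, for $q\in\{U,UL\}$, some move lowers levels 1–11 unless the target has been reached.

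A twelfth level handles the other values of $q$. Put $(\omega_0,\omega_1,\omega_2,\omega_3)=(4,3,1,0)$. Give an edge $t$ at position $p$ the weight $a_t=\omega_{p-t+1}$, with the index taken modulo 4, and give the buffer weight zero. Define the one-body function

$$\psi=2a_1-a_2-a_3+9\,[5\text{ is in the ring}].\tag{3}$$

If 5 is in the ring, then $\psi>0$. Suppose instead that 5 is the buffer. The set $\{0,1,3,4\}$ contains no three-term arithmetic progression, so $\psi=0$ exactly for the word $1234$. For any other word, $\psi>0$ whenever edge 1 is at position 0.

Level 12 is $\psi$ times the distance of $q$ from $\{U,UL\}$. Let $q\notin\{U,UL\}$ and suppose that the target has not been reached, so that $\psi\ne0$.

- If $\psi>0$, a step towards $U$ lowers level 12 and leaves the other levels unchanged.
- If $\psi<0$ and $q$ is not an end, a step away from $U$ does the same.
- If $\psi<0$ at an end, then 5 is the buffer, so one of patterns 1–3 occurs. Edge 1 is not at position 0, and $D$ lowers the first nonzero level.

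The twelve levels therefore reduce the current set to the target.

#### Phase 4: the lower corners

The level $[q=U]$ brings $q$ onto the path of seven words joining the two ends through the *root* $1$. Let $d\in\{0,1,2,3\}$ be the distance of $q$ from the root.

In $y$, the lower corners occupy $X=dfr$, $Y=ufr$, and three *passive* slots $dbr,dbl,dfl$. We number the passive slots $v=1,2,3$, and set $v=0$ for $X$ and $Y$.

At the root, $D$ cycles the contents of $X,1,2,3$. At an end, the corner of slot $Y$ stands at $dfr$ in $x$, so $D$ cycles $Y,1,2,3$. The sticker of this corner that faces up in $y$ faces right after $RUR'$ and front after $F'U'F$. Walking from end to end thus twists this corner by a third of a turn, and twists no passive corner.

Let $b\in\{0,1,2,3\}$ be minus the position of edge 1, so that $D$ lowers $b$ by one modulo 4. A corner outside $X$ is said to lie in *pocket* $v+b$ modulo 4. Steps, and turns at the ends, preserve pockets. A turn at the root affects only $X$ and the pockets numbered by the old and new values of $b$.

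Write $c_0,c_1,c_2,c_3,z$ for the corners $ufr,dbr,dbl,dfl,dfr$. In the solved Cube, $c_j$ is in pocket $j$ and $z$ is in $X$.

**(a) Orienting $z$.** If $z$ is outside $Y$, call it *upright* when its reference sticker points down in $y$. If it is in $Y$, call it upright when this sticker would point down in $x$ at the end of an arm containing $q$. The root counts as belonging to both arms.

We can always make $z$ upright. Bring it into $Y$ at an end and cross the path. If necessary, make it passive, walk back, and repeat. The distance to uprightness under our moves is a function of $(q,x_z)$, and it is the next level.

Uprightness is preserved by turns of $D$, by steps towards the root, and by outward steps inside an arm. At the root, at least one outward step preserves it.

**(b) Positioning $c_0,c_1,c_2$.** Let $j\in\{0,1,2\}$, and suppose that $z$ is upright and that $c_i$ is in pocket $i$ for all $i<j$. We may walk to the root or to some end, and we may turn $D$ either way at an end. At the root, we may turn $D$ if the old and new values of $b$ are both at least $j$.

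Let $v$ refer to $c_j$, and write $[X]$ for the indicator that $c_j$ is in $X$. Put $k=b-j \bmod 4$ and $(s_0,s_1,s_2,s_3)=(0,2,1,3)$, with indices modulo 4. Let $g=k$ if $v=0$. For $v\ne0$, let $g=0$ if $c_j$ is in pocket $j$, and $g=3+v$ otherwise. We use three levels:

$$\begin{aligned}\Lambda&=8[X]+g,\\ \Lambda'&=(3-d)\,[b<j]\,[c_j\text{ is not in pocket }j],\\ \Lambda''&=d\,(s_k-s_{-v}+[X]).\end{aligned}\tag{4}$$

All three vanish when $c_j$ is in pocket $j$, and steps do not change $\Lambda$. If $c_j$ is not in pocket $j$, there are three cases.

1. *Suppose $b<j$.* Outward steps lower $\Lambda'$ until $q$ is an end. Slot $Y$ holds $c_b$, so $c_j$ is in $X$ or is passive. In the first case $D$ lowers $k$, and in the second $D'$ lowers $v$. Either move lowers $\Lambda$.

2. *Suppose $b\ge j$ and $v=0$.* The coefficient $s_k+[X]$ is positive, so inward steps lower $\Lambda''$ until $q$ is the root. If $c_j$ is in $X$, turn to an adjacent value of $b$ in $\{j,\dots,3\}$. This makes $c_j$ passive and lowers $\Lambda$ from at least 8 to at most 6. If $c_j$ is in $Y$, then $b>j$, and $D$ lowers $k$.

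3. *Suppose $b\ge j$ and $v\ne0$.* Then $s_k\ne s_{-v}$. If $s_k<s_{-v}$, outward steps lower $\Lambda''$, and at an end $D'$ lowers $\Lambda$. Otherwise $(k,v)$ is $(1,2)$, $(3,2)$ or $(3,3)$. In the first case $c_j$ lies in pocket $j+3$ modulo 4, and in the others $b=j+3$. Both force $j=0$, since the pockets below $j$ are already filled and $b\le3$. Inward steps lower $\Lambda''$. At the root, $D'$ is allowed and lowers $v\ge2$ by one, hence lowers $\Lambda$.

It remains to check that the levels (4) are two-body. The value of $b$ is read from edge 1, so $\Lambda''$ and $[X]$ are two-body.

Put $r=R$ for $q\in\{R,RU\}$, $r=F$ for $q\in\{F',F'U'\}$, and $r=0$ otherwise. The indicator of any pair $(r,b)$ is one-body. For $r=R$ it says that a specified ring edge is at $fr$, and for $r=F$ that one is at $rf$. For $r=0$ it follows by subtraction. Given $r$, the slot of $c_j$ in $x$ determines $v$. Thus $g$ is two-body.

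For $\Lambda'$, fix $i<j$. The corner $c_i$ is in the top layer of $x$ exactly when $b=i$ and $q$ is not an end. It is at $ubr$ for $q=R$, at $ufl$ for $q=F'$, and at $ufr$ in the other such cases. Hence

$$\begin{aligned}(3-d)[b=i,r=R]&=[b=i,r=R]+[c_i\text{ at }ubr],\\ (3-d)[b=i,r=F]&=[b=i,r=F]+[c_i\text{ at }ufl],\\ (3-d)[b=i,r=0]&=3\big([c_i\text{ in the top layer}]-[b=i,r\ne0]\big).\end{aligned}$$

These are one-body. Given $r$ and $b=i$, the last factor of $\Lambda'$ depends only on the location of $c_j$. So $\Lambda'$ is two-body.

After the three reductions, $z$ is in $X$ and $c_3$ is in pocket 3. To see this, walk to an end and turn to $b=0$. All other cubies are then in their home slots in $y$, so the parity law applies. Since $z$ is upright, it is solved in $y$.

**(c) Orienting $c_1,c_2,c_3$.** Call $c_j$ *settled* if it is passive with its reference sticker down in $y$, or if it is in $Y$ at an end with this sticker down in $x$.

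Suppose that $c_1,\dots,c_{j-1}$ are settled. They remain so under turns at the ends, and under steps with $b\notin\{1,\dots,j-1\}$. If $q$ is not an end, this condition on $b$ already holds, so we can reach an end. Crossing the path with $b=j$ and returning with $b=0$ twists $c_j$. At most two crossings with $b=j$ settle it.

Since $c_j$ is in pocket $j$, the pair $(q,x_{c_j})$ determines $b$. The distance to being settled under these moves is therefore a two-body level.

Once all three corners are settled, either $b=0$ or $q$ is an end. The last level is $d+b$, which is lowered by $D$ if $b\ne0$ and by an inward step otherwise. When it vanishes, only the twist of $c_0$ could be wrong, and the twist law excludes this.

### 4.3 Results

**Theorem 2.** *The $3\times3\times3$ Cube has a two-body Hamiltonian with integer couplings that is a funnel for the twelve quarter turns. The greedy agent solves every configuration in fewer than $10^4$ moves. No one-body Hamiltonian is a funnel.*

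*Proof.* The four phases supply $11+5+12+15=43$ two-body levels. Lemma 1 combines them into a funnel.

By the same lemma, the number of greedy moves in a reduction is at most the number of values taken by its list. There are 22 reductions with a single level, each taking at most $16\cdot24$ values. The list of Phase 3 takes at most $9\cdot120$ values. Each of the three lists (4) takes at most $4\cdot4\cdot5$. The total is 9768. The last assertion follows from Theorem 1. ∎

The construction is explicit: each level is given by a formula, a short rule, or a shortest-path table on at most 384 states.

| | QUBE [1] | Theorem 2 |
|---|---|---|
| Hamiltonians | four, used in sequence | one |
| Interactions | two-body | two-body |
| Actions | turns and composite moves | twelve quarter turns |
| Policy | four trained networks | greedy |
| Success | about 94% of tests | every configuration, proved |

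### 4.4 Larger Cubes

Let $n\ge10$ and $o=m+1=\lfloor n/2\rfloor$. Label the layers along each axis by $\pm1,\dots,\pm o$, adding a central layer 0 when $n$ is odd. A move is a quarter turn of one non-central layer, and the goal is one fixed solved colouring. For each of the six unit vectors $e$, let $e_i$ be the clockwise turn of the layer $p\cdot e=i$.

The rotation group $O$ of the cube divides the positions into orbits, which no move mixes.

- The *core* consists of the corners and, for odd $n$, the middle edges.
- *Site* $i$, for $1\le i\le m$, consists of the edge orbit $W_i=O(i,o,o)$, the orbit $C_{ii}=O(i,i,o)$ and, for odd $n$, the orbit $C_{i0}=O(i,0,o)$.
- The other movable orbits are $C_{ij}=O(i,j,o)$, for $1\le i,j\le m$ with $i\ne j$.

Each orbit outside the core has 24 positions and is identified with $O$ through the displayed point. A centre orbit has $N=24!/4!^6$ colourings. An inner turn of index $i$ affects only site $i$ and the orbits $C_{ij},C_{ji}$.

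**Theorem 3.** *For every $n\ge10$ there is a funnel whose terms each involve at most seven orbits, hence at most 152 cubies. Its couplings are integers bounded by a polynomial in $n$. The greedy agent solves every configuration in $O(n^2/\log n)$ moves.*

The order is optimal by the lower bound of [9]. The proof takes the rest of this section.

#### Modes and symbols

Level 0 is the distance of the core from seven states: the solved one, and those obtained by one clockwise face turn. Once it vanishes, write $x=y\tau$, where the core is solved in $y$. The *mode* $\tau$ is read from the corners. It is either 1 or a face $f$.

The modes form a star with centre 1, and the allowed face turns leave $y$ unchanged. A descent therefore makes at most two face turns in a row.

An inner turn $s$ acts on $y$ as $\tau s\tau^{-1}$. At each index $i$ this gives 60 operations, which we call *symbols*:

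- twelve symbols $e^{\pm1}$, meaning $e_i^{\pm1}$, available only in modes $1,e,-e$;
- 48 symbols $(e,f)^{\pm1}$, meaning $f_oe_i^{\pm1}f_o^{-1}$ with $f\perp e$, available only in mode $f$.

We call $e$, respectively $f$, the mode of the symbol. Appendix A proves the following facts.

**Lemma 3.**

*(a) Each symbol is a 4-cycle on $W_i$. Applied to the solved Cube, the 60 symbols give different colourings of $C_{ii}$.*

*(b) The symbols of index $i$ can solve any state of site $i$.*

*(c) Let $\alpha=e$ at index $i$ and $\beta=(e,f)$ at index $j\ne i$. Then $\beta\alpha\beta^{-1}\alpha^{-1}$ is a 3-cycle $\gamma_\beta$ on $C_{ij}$ and fixes everything else. The 24 cycles $\gamma_\beta$ do not depend on $i,j$, and they generate the alternating group.*

To steer the mode we use *demands*. A demand for mode $f$ costs 1 if $\tau=f$, costs 7 if $\tau=1$, and costs 8 otherwise.

Consider a nonempty family of demands determined by $y$. Either one of them is for the current mode, or some face turn lowers their total cost. Indeed, if $\tau\ne1$ and none is for $\tau$, returning to 1 lowers every cost. If $\tau=1$, each cost averages $41/6<7$ over the six faces.

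#### Ordering the layers

Choose 31 symbols: the six symbols $e$, called *rows*; the 24 symbols $(e,f)$, called *columns*; and one symbol $e^{-1}$, called the *marker*. An index is *closed* if its site is solved in $y$. It is *open* if its site results from applying one of these 31 symbols to the solved site.

If site $i$ is at distance $\delta\ge1$ from being open or closed, it contributes $8(\delta-1)$ to level 1. It also contributes a demand for the mode of the first symbol on a fixed shortest path. In that mode, applying the symbol lowers the contribution. So level 1 is a reduction, and its range is $O(n)$.

Once level 1 vanishes, Lemma 3(a) shows that an allowed inner turn either opens a closed index or undoes the symbol of an open one. The state of index $i$ is read from $C_{ii}$ and the corners.

Put $k=\max(2,\lfloor\tfrac14\log_Nm\rfloor)$. Divide the indices into at least two cyclically ordered blocks, with sizes between $k$ and $2k-1$. A marker *serves* the block preceding its own. Every block can thus be served from at least two indices outside it.

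Level 2 has one demand for each of the following conflicts among open indices, asking for the mode of the smallest index involved:

- two markers;
- two rows, or two columns, with different symbols;
- a row $e'$ and a column $(e,f)$ with $e'\ne e$;
- a marker and a row outside the block it serves;
- a marker and two columns, at least one of them inside that block.

Closing an index removes its conflicts and creates none.

Level 3 is the total cost of one demand from each open index for its own mode, multiplied by one minus the number of markers. It is again a reduction, by closing indices.

Now either all indices are closed, or there is one marker $\mu$, serving a block $I$, together with sets $\mathcal A\subseteq I$ of rows and $\mathcal B$ of columns. Define $z_{ij}$ as the colouring of $C_{ij}$ after undoing the open symbols of $i$ and $j$ in the order row, column, marker. Two rows commute, as do two columns.

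By Lemma 3(c), closing a column $j$ with symbol $\beta$ applies $\gamma_\beta$ to $z_{ij}$ for each $i\in\mathcal A$. Opening it applies the inverse. No allowed move changes the $z_{ij}$ in any other way.

Let $\ell(z)$ be the least number of cycles $\gamma_\beta$ needed to solve $z$, and let $\Delta=\max\ell$. Call $\beta$ *useful* for $z$ if $\gamma_\beta$ lowers $\ell(z)$. Level 4 demands the mode of the columns for each conflict of two further kinds:

- a row $i$ and a column $j$ whose symbol is not useful for $z_{ij}$;
- two columns $j,j'$ and an index $i\in I$ with $z_{ij}\ne z_{ij'}$.

Closing a column removes its conflicts and creates none.

Opening an index never lowers level 2 or level 4. It lowers level 3 only by opening a marker, which ends that reduction. By Lemma 1, the greedy agent therefore makes levels 0–4 vanish within $O(n)$ moves.

#### Solving the centres

The next two levels are

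$$\Lambda_5=\sum_{i\ne j}\ell(z_{ij}),\qquad \Lambda_6=\sum_{a\text{ open}}(1-2u_a).\tag{5}$$

For the marker, $u_\mu$ counts the unsolved $z_{ij}$ with $i\in I$ and $j\ne i,\mu$. For a column $j$, $u_j$ counts the $i\in I\setminus\{j\}$ such that its symbol is useful for $z_{ij}$. For a row, $u_a=|\mathcal B|$.

When $\mathcal A\ne\emptyset$, closing a column lowers $\Lambda_5$ and opening one raises it. Every other allowed inner turn preserves $\Lambda_5$ and changes $\Lambda_6$. It lowers $\Lambda_6$ exactly when it opens an index with $u\ge1$ or closes one with $u=0$. Face turns preserve both levels.

Levels 7–11 are the families of demands in Table 4, and level 12 is $[\tau\ne1]$.

| Level | One demand for each | Move whose mode is demanded |
|---|---|---|
| 7 | pair of an open row and an open column | close the column |
| 8 | index $i$ counted by $u_j$, for a column $j$ | open the matching row at $i$ |
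| 9 | open row or column | close it |
| 10 | entry $z_{ij}$ counted by $u_\mu$ | open a useful column at $j$ |
| 11 | open marker, and each unsolved $z_{ij}$ | close the marker, or open one |

*Table 4. The demands that steer the mode.*

Take the first nonempty family. If none of its demands is for the current mode, a face turn lowers that level and preserves all earlier ones. Otherwise the indicated move is allowed and lowers $(\Lambda_5,\Lambda_6)$:

- At level 7, closing the column lowers $\Lambda_5$.
- At level 8, no row is open and all columns agree on $I$, so the new row creates no conflict.
- At level 9, every open row or column has $u=0$.
- At level 10, only the marker is open.
- At level 11, either the marker has $u=0$, or nothing is open. In the latter case, open a marker serving the block of $i$ at an index other than $j$.

If all five families are empty, then $y$ is solved, and level 12 finishes the descent. Lemma 1 now gives a funnel.

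The largest terms are in level 4. They read the corners, $C_{\mu\mu},C_{ii},C_{jj},C_{j'j'},C_{ij}$ and $C_{ij'}$. There are thirteen levels, each a sum of polynomially many bounded terms, so the couplings are polynomially bounded.

#### Counting the moves

The greedy agent makes a face turn only when no inner turn available in the current mode lowers $(\Lambda_5,\Lambda_6)$. Within $O(n)$ moves it reaches $\mathcal A=\mathcal B=\emptyset$. Indeed, while rows are open, columns can only close, and rows close only after all columns do. While no row is open, the columns share one value of $u$. They close if it is zero, and otherwise they only open until a row does.

From then on the agent works in *rounds*. A round starts by opening a column $j$ with symbol $\beta=(e,f)$. The row $e$ is unavailable in mode $f$. So, before changing mode, the agent opens every compatible column with the same entries $(z_{ij})_{i\in I}$. If $j\in I$, it remains the only column.

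Likewise, $\beta$ is unavailable in the mode where the first row opens. All rows for which $\beta$ is useful therefore open before any column closes. The columns then close, followed by the rows. The round costs $2|\mathcal A|+2|\mathcal B|$ inner turns.

A marker stays open until $u_\mu=0$. During this time, equal entries of one column remain equal, so a column takes part in at most $N\Delta$ rounds. Columns outside $I$ with equal entries also remain together. There are thus at most $N\Delta(N^{|I|}+|I|)$ rounds, and the number of row and column turns is at most

$$2N\Delta m+2|I|\,N\Delta\,(N^{|I|}+|I|)=O(m),$$

because $N^{|I|}\le N^4+\sqrt m$.

Solved entries stay solved. After a first marker $\mu$ has served $I$, only column $\mu$ can remain unsolved in that block, and a second marker completes it. There are at most $m/k$ blocks, so the total is $O(m^2/k)=O(n^2/\log n)$. Face turns add a constant factor. This proves Theorem 3. ∎

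## 5. Conclusions

A single two-body Ising Hamiltonian guides the Cube from every configuration to its solution by quarter turns. Interactions between corners and edges are necessary for this. On large Cubes, terms of bounded size suffice for greedy descent to achieve the optimal order of moves.

The results have limits. The weights in (2) span many orders of magnitude, and the absence of local minima refers to turns of the Cube, not to flips of individual spins. We claim no quantum speed-up. The bound in Theorem 2 is crude and far above the optimal worst case of 26 quarter turns [13]. The constant in Theorem 3 is much larger than that of [10], and the sizes $4\le n\le9$ are not treated.

It remains open whether moderate couplings suffice for the ordinary Cube, and whether two-body terms suffice for every $n$.

## Appendix A: generators of the large Cube

We prove Lemma 3. Let $\rho_e\in O$ be the clockwise quarter rotation about $e$, and put $h=f\times e$. Outside the face $f$, the symbol $(e,f)$ at index $i$ moves the positions with $p\cdot e=i$. On that face it moves those with $p\cdot h=i$.

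We use two standard facts. The commutator of two permutations whose supports share exactly one point is a 3-cycle. A family of 3-cycles with connected supports covering a set generates its alternating group.

These give a criterion. Suppose that a family of 3-cycles on a 24-point orbit is invariant under $O$. Suppose that one support is $\{p,\rho_e^{\pm1}p,gp\}$, where $g$ does not preserve the axis of $e$. The stabilizer of the connected component of $p$ contains $\rho_e$ and $g$, which generate $O$. The family therefore generates the alternating group. The set of symbols is invariant under $O$, so one such cycle suffices in each case below.

**Part (a).** Each symbol is conjugate to a layer turn, hence is a 4-cycle on $W_i$. On $C_{ii}$ it miscolours two positions on each of the four faces parallel to $e$. These positions determine $e$ and the exceptional face $f$, if there is one. Their colours determine the direction.

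The parity on $W_i$ is well defined, because its cubies are distinguishable. The two cubies with the same colours are mirror images, and position determines orientation.

**Part (c).** The supports of $\alpha$ and $\beta$ meet only at $p=ie+jh+of$. This point is in $C_{ij}$, since $(e,h,f)$ is right-handed. The commutator has support $\{p,\rho_e^{-1}p,\rho_e^{-1}\rho_fp\}$, so the criterion applies.

**Part (b).** We solve $W_i$, then $C_{i0}$ if present, and then $C_{ii}$.

On $W_i$, the symbols $(e,f)$ and $(e,h)$ share only $p=ie-of-oh$. With suitable signs, their commutator cycles $p$, the position $ie-of+oh$, and a position whose inner coordinate is along $f$. The criterion and part (a) give the full symmetric group.

Next let $\kappa$ be $e$ followed by $(e,f)^{-1}$. On $W_i$ the two 4-cycles share two consecutive positions, so $\kappa$ is a 5-cycle. On $C_{i0}$ they share three, so $\kappa$ is a 3-cycle with support $\{p,\rho_e^{-1}p,\rho_f^{-1}p\}$, where $p=ie+of$. Thus $\kappa^5$ and its conjugates under $O$ generate the alternating group on $C_{i0}$ while fixing $W_i$.

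Finally, the symbols $e$ and $(-e,f)$ at the same index share only $p=ie-ih+of\in C_{ii}$. Their commutator has support $\{p,\rho_e^{-1}p,\rho_e\rho_fp\}$ and fixes everything else. The criterion applies once more.

Even permutations suffice on centre orbits, because each colour occurs four times. ∎
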